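\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\by}{\mathbf y}
\newcommand{\reg}{\mathrm{reg}}
\numberwithin{equation}{section}

\begin{document}

\title[The triple correlation of small powers]{Poissonian triple correlation for powers with exponent below one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fractional parts of $\alpha n^\theta$ have Poissonian triple correlation for almost every pair $(\alpha,\theta)$ with $0<\theta<1/2$, and for almost every $\alpha$ when $\theta<1/3$ is fixed. In both cases the distribution of small gaps agrees to first order with the exponential law.
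\end{abstract}
\maketitle

\section{Introduction}

When $\alpha\ne0$ and $0<\theta<1$, the sequence $x_n=\alpha n^\theta$ is uniformly distributed modulo one. Much less is known about its first $N$ terms at the scale $1/N$ of their mean spacing. One says that the {\sl $k$-point correlation} is Poissonian if, for all bounded intervals $I_2,\dots,I_k$,
\begin{multline}\label{eq:def}
\frac1N\#\Big\{n_1,\dots,n_k\le N\text{ distinct}:\ x_{n_i}-x_{n_1}\in \frac{I_i}{N}+\Z\text{ for }2\le i\le k\Big\}\\
\longrightarrow |I_2|\cdots|I_k|
\end{multline}
as $N\to\infty$. This holds almost surely for independent uniform points. If it holds for every $k$, then the gaps between neighbouring points, multiplied by $N$, have limiting distribution function $1-e^{-s}$. The exponential law is conjectured for $n^\theta$ whenever $\theta\ne1/2$, see \cite{EM,RaT}.

Most of the known results concern the pair correlation, which is the case $k=2$. Rudnick and Technau \cite{RT} proved that it is Poissonian for each $\theta\in(0,1)$ and almost all $\alpha$, following work of Aistleitner, El-Baz and Munsch \cite{AEM} on $\theta>1$. For every $\alpha\neq0$ it is Poissonian when $\theta<14/41$ by \cite{LST}, when $\theta<43/117$ by \cite{RS}, and when $\theta<77/208$ by \cite{Wang}.

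However, the pair correlation does not even determine the frequency of very small gaps. The sequence $\sqrt n$, with the squares removed, has Poissonian pair correlation \cite{EMV}, yet its gap density at the origin is $6/\pi^2$ rather than $1$ \cite{EM}. The reason is that a positive proportion of its close pairs lie in larger clusters. The first correlation that detects such clusters is the triple correlation, and this is our subject.

\begin{thm}\label{thm:main}
The triple correlation of $\alpha n^\theta$ modulo one is Poissonian
\begin{enumerate}
\item[(i)] for almost all $(\alpha,\theta)\in\R\times(0,1/2)$;
\item[(ii)] for every $\theta\in(0,1/3)$ and almost all $\alpha\in\R$.
\end{enumerate}
\end{thm}

Let $P_N(s)$ be the proportion of the gaps between $x_1,\dots,x_N$ on $\R/\Z$ that have length at most $s/N$.

\begin{cor}\label{cor:gaps}
In both cases of Theorem~\ref{thm:main}, almost every choice of the parameters satisfies
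\[
s-\frac{s^2}2\le\liminf_{N\to\infty}P_N(s)\le\limsup_{N\to\infty}P_N(s)\le s\qquad\text{for all }s>0 .
\]
\end{cor}

The closest earlier result is due to Lutsko and Technau \cite{LT}, who proved \eqref{eq:def} for every $\alpha\ne0$ when $\theta<1/(k^2+k-1)$. For triples this is $\theta<1/11$. Wang \cite{Wang} has announced the range $\theta\le1/5$, again for every $\alpha$. In our setting, $1/5$ is where it stops being enough to estimate the dual exponential sum term by term. At the price of a null set, Theorem~\ref{thm:main} extends the range for triples to $1/2$, which is the range that square-root cancellation would give for pairs in \cite{Wang}. Higher correlations for large exponents are treated in \cite{TY,LRT}, and at scales longer than the mean spacing in \cite{TW,Lut}.

We do not obtain the exponential law itself, nor correlations of order four or more. We also do not reach $\theta=1/2$. The proof divides the triples into about $N^{2\theta}$ families and finds an asymptotic count in most of the families separately. A family is expected to contain about $N^{1-2\theta}$ triples, so $1/2$ is the limit of such an argument.

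\section{An overview of the proof}

We use Poisson summation, stationary phase and a second moment in $\alpha$, as in \cite{RT}. For pairs, the division into families of lattice points near curves appears in \cite{Wang}. Averages over the exponent are used in \cite{TY,Shubin}. The new part is the counting in Step~3.

\subsection{Smoothing}
We may assume that $\alpha>0$. Put
\[
\lambda=1/\theta,\qquad \beta=\alpha^{-\lambda}.
\]
Then $\alpha n^\theta$ is close to $m+x$ exactly when $n$ is close to $\beta(m+x)^\lambda$. The large parameter will be $M=N^\theta$, the size of $m$. We write $e(z)=e^{2\pi iz}$, and $\|z\|$ for the distance from $z$ to $\Z$. Powers of vectors are taken coordinatewise.

Fix $G\in C_c^\infty((0,\infty)^3\times\R^3)$. For integers $0<b<q$, put $\by=(y,y+b,y+q)$ and
\begin{equation}\label{eq:T}
T_{b,q}=M^2\int_0^\infty\sum_{n\in\Z^3}G\Big(\frac{\by}M,\ M(n-\beta\by^\lambda)\Big)\,dy .
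\end{equation}
This vanishes unless $q\le C_GM$, and we only consider such pairs $(b,q)$. Our smooth triple correlation is
\[
R_G(M)=\frac1{M^2}\sum_{0<b<q}T_{b,q},
\]
and its expected limit is
\[
I_G=\int_{u_1<u_2<u_3}\int_{\R^3}G(u,v)\,dv\,du .
\]

Fix compact intervals $B\subset(0,\infty)$ and $\Lambda^*\subset(2,\infty)$, and a small $\delta>0$. We average over $(\beta,\lambda)\in B\times\Lambda$, where $\Lambda\subset\Lambda^*$ is one of the following.
\begin{enumerate}
\item[(i)] $\Lambda=[\lambda_0,\lambda_0+\delta]$, and $d\lambda$ is Lebesgue measure.
\item[(ii)] $\Lambda=\Lambda^*=\{\lambda_0\}$ with $\lambda_0>3$, and $d\lambda$ is the unit point mass.
\end{enumerate}
The notation $U\lesssim V$ means $|U|\ll M^{C\delta}V$, where $C$ depends only on $\Lambda^*$. Constants implied by $\ll$ may also depend on $G$, $B$ and $\delta$. We take $\delta$ sufficiently small in terms of $\Lambda^*$, and then $M$ sufficiently large.

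\subsection{Step 1}
Call $(b,q)$ {\sl regular} if
\[
\min(b,q-b)\ge M^{1-\delta}\quad\text{and}\quad\gcd(b,q)\le M^\delta .
\]
There are $O(M^{2-\delta})$ other pairs. The following bound allows us to discard them.

\begin{prop}\label{prop:first}
Uniformly in $(b,q)$,
\[
\int_\Lambda\int_B|T_{b,q}|\,d\beta\,d\lambda\ll\log M .
\]
\end{prop}

\subsection{Step 2}
For a regular pair, $\mu=b/q$ lies in $I=[M^{-2\delta},1-M^{-2\delta}]$. On the support of the integrand in \eqref{eq:T}, the variable $t=y/q$ lies in $[2c_0,M^{2\delta}/2]$ for some $c_0=c_0(G)>0$. Put $J=[c_0,M^{2\delta}]$.

Let $K$ be a power of two with $1\le K\le M^{1+\delta}$, and put
\[
X=KM^{\lambda_0},\qquad\text{so that}\qquad X\ge K^3M^{\lambda_0-2-2\delta}.
\]
Poisson summation leads to the phases
\[
\phi_k(t)=\frac1K\Big(k_1t^\lambda+k_2(t+\mu)^\lambda+k_3(t+1)^\lambda\Big),\qquad k\in\Z^3,\quad K\le|k|<2K .
\]
We say that $t\in J$ is a {\sl special point of level} $a=2^iX^{-1/3}$ for $\phi_k$ if
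\begin{align*}
&\phi_k'(t)=0\ \text{ and }\ a\le|\phi_k''(t)|<2a &&\text{when }i\ge1,\\
&\phi_k''(t)=0\ \text{ and }\ |\phi_k'(t)|\le M^{C_1\delta}X^{-2/3}&&\text{when }i=0 .
\end{align*}
Only $O(\log M)$ levels occur, and they satisfy $a\lesssim1$.

Given $K$ and $a$, a {\sl collision} of $k$ and $k'$ is a pair $(t,t')$ of special points of level $a$, for $\phi_k$ and $\phi_{k'}$ respectively, such that
\[
\Delta:=\phi_k(t)-\phi_{k'}(t')\qquad\text{satisfies}\qquad|\Delta|\le M^{C_2\delta}/X .
\]
The constants $C_1,C_2$ depend only on $\Lambda^*$ and are chosen in Section~\ref{sec:poisson}. Let $\cD_{K,a}(\lambda,\mu)$ be the number of pairs $(k,k')$ that have a collision. Finally, put
\[
T^0_{b,q}=\frac1M\int_0^\infty\int_{\R^3}G(\by/M,v)\,dv\,dy .
\]

\begin{prop}\label{prop:second}
For every regular pair and every $\lambda\in\Lambda$,
\[
\int_B|T_{b,q}-T^0_{b,q}|^2\,d\beta\lesssim\sum_{K,a}\frac{\cD_{K,a}(\lambda,b/q)}{aX}+M^{-10}.
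\]
\end{prop}

\subsection{Step 3}
The number of collisions depends on $(b,q)$ only through the fraction $b/q$. These fractions are $\gg M^{-2}$ apart, so the sum over $(b,q)$ acts like an integral over $\mu$ down to that very fine scale. In case (i), the integral over $\lambda$ first disposes of the collisions at which $\partial_\lambda\Delta$ is not small. The fractions are then needed only for the remaining collisions, which are rarer by a factor $K$.

\begin{prop}\label{prop:count}
Put $\tilde a=a+1/K$. Then
\[
\frac1{M^2}\sum_{(b,q)\ \reg}\int_\Lambda\cD_{K,a}(\lambda,b/q)\,d\lambda\lesssim
\begin{cases}\tilde aK^3&\text{in case {\rm(i)}},\\ \tilde a^2K^4&\text{in case {\rm(ii)}}.\end{cases}
\]
\end{prop}

\subsection{Step 4}
The three propositions give convergence in $L^1$ with a power saving.

\begin{thm}\label{thm:L1}
In both cases,
\[
\int_\Lambda\int_B|R_G(M)-I_G|\,d\beta\,d\lambda\ll M^{-\delta/2}.
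\]
\end{thm}

\begin{proof}
We have $T^0_{b,q}\ll1$, and $M^{-2}\sum T^0_{b,q}$ is a Riemann sum equal to $I_G+O(1/M)$. By Proposition~\ref{prop:first}, the pairs that are not regular contribute $O(M^{-\delta}\log M)$ to the integral of $M^{-2}\sum|T_{b,q}-T^0_{b,q}|$.

For the regular pairs we use $X^{-1/3}\le a\lesssim1$. In case (i),
\[
\frac{\tilde aK^3}{aX}\le\frac{K^3}X+\frac{K^2}{X^{2/3}}\lesssim M^{-2(\lambda_0-2)/3}.
\]
In case (ii),
\[
\frac{\tilde a^2K^4}{aX}\lesssim\frac{K^4}X+\frac{K^2}{X^{2/3}}\lesssim M^{-(\lambda_0-3)}+M^{-2(\lambda_0-2)/3}.
\]
There are $O(\log^2M)$ choices of $(K,a)$. So Propositions~\ref{prop:second} and~\ref{prop:count} give
\[
\frac1{M^2}\sum_{(b,q)\ \reg}\int_\Lambda\int_B|T_{b,q}-T^0_{b,q}|^2\,d\beta\,d\lambda\lesssim M^{-c},
\]
where $c>0$ depends only on $\Lambda^*$. Since $\delta$ is small, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

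In Section~\ref{sec:end} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:L1}.

\section{The first moment of $T_{b,q}$ and proof of Proposition~\ref{prop:first}}

\subsection{Reduction to power means}
Fix $\lambda$ for the moment, and let $\mu=b/q$. By \eqref{eq:T}, the integral $\int_B|T_{b,q}|\,d\beta$ is $\ll M^2$ times the area of the set of $(\beta,y)$ such that $\beta\in B$, $y\asymp M$ and all coordinates of $\beta\by^\lambda$ are within $O(1/M)$ of integers.

The map
\[
(\beta,y)\longmapsto(A,A')=\big(\beta y^\lambda,\ \beta(y+q)^\lambda\big)
\]
is injective. Its Jacobian has absolute value
\[
\beta\lambda q\,y^{\lambda-1}(y+q)^{\lambda-1}\asymp qM^{2\lambda-2}.
\]
Let $n$ and $n+d$ be the integers nearest to $A$ and $A'$. Then $n\asymp M^\lambda$ and $d\asymp nq/M$, and each pair $(n,d)$ accounts for an area $O(1/(qn^2))$.

The middle coordinate of $\beta\by^\lambda$ is the power mean
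\[
\cM_\theta(A,A')=\big((1-\mu)A^\theta+\mu A'^{\,\theta}\big)^{1/\theta}.
\]
Its partial derivatives are bounded when $A\asymp A'$. Hence
\begin{equation}\label{eq:first}
\int_B|T_{b,q}|\,d\beta\ll\sum_{n\asymp M^\lambda}\ \sum_{d\asymp nq/M}\frac{M^2}{qn^2}\,\mathbf 1\Big\{\|\cM_\theta(n,n+d)\|\ll\frac1M\Big\}.
\end{equation}
In both cases the relevant quantity is $Y=\mu(1-\mu)d^2/n$. Since $Y\asymp n\,b(q-b)/M^2$, we have
\begin{equation}\label{eq:Y}
n/M^2\ll Y\ll n .
\end{equation}

\subsection{Averaging over the exponent}
Consider case (i). Put $L=\log(1+d/n)$ and $\kappa(s)=\log(1-\mu+\mu e^{sL})$. Then $L\asymp d/n\ll1$, and $\kappa''(s)\asymp\mu(1-\mu)L^2$ for $0\le s\le1$. Since $\cM_\theta(n,n+d)=ne^{\kappa(\theta)/\theta}$,
\[
\frac{\partial}{\partial\theta}\cM_\theta(n,n+d)=\frac{\cM_\theta(n,n+d)}{\theta^2}\int_0^\theta s\kappa''(s)\,ds\asymp Y .
\]
By \eqref{eq:Y} we have $Y\gg1$. So for fixed $(n,d)$, the condition in \eqref{eq:first} holds for a set of $\lambda\in\Lambda$ of measure $\ll(Y+1)/(MY)\ll1/M$. The integral of \eqref{eq:first} over $\Lambda$ is therefore
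\[
\ll\sum_{n\le M^{O(1)}}\frac{nq}M\cdot\frac{M^2}{qn^2}\cdot\frac1M\ll\log M .
\]

\subsection{A fixed exponent}
Consider case (ii), and write $N=M^\lambda\ge M^3$. Up to constants, $Y$ is the same for all terms of \eqref{eq:first}, and $M\ll Y\ll N$. Fix $d$ and put $g(x)=\cM_\theta(x,x+d)$. With $r=1+d/x$,
\[
g''(x)=-(1-\theta)\mu(1-\mu)\frac{d^2}{x^3}\,r^{\theta-2}(1-\mu+\mu r^\theta)^{\lambda-2}.
\]
Thus $|g''|\asymp Y/N^2$ for $x\asymp N$. Van der Corput's second derivative test \cite[Theorem 2.2]{GK} gives
\[
\sum_{n\asymp N}e(lg(n))\ll\sqrt{lY}+\frac N{\sqrt{lY}}\qquad(l\ge1).
\]
Majorize the indicator function in \eqref{eq:first} by a multiple of a Fej\'er kernel of degree $\asymp M$. The number of admissible $n$ is then
\[
\ll\frac NM+\sqrt{MY}+\frac N{\sqrt{MY}}\ll\frac NM .
\]
There are $O(Nq/M)$ values of $d$, so \eqref{eq:first} is $O(1)$. This proves Proposition~\ref{prop:first}. \qed

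\section{Poisson summation and proof of Proposition~\ref{prop:second}}\label{sec:poisson}

\subsection{The dual sum}
Let $(b,q)$ be regular, and let $\widehat G(u,\xi)=\int G(u,v)e(-\xi\cdot v)\,dv$. Apply Poisson summation to the sum over $n$ in \eqref{eq:T}, and substitute $y=qt$. The frequency $k=0$ gives $T^0_{b,q}$. The frequencies $|k|>M^{1+\delta}$ are negligible because $\widehat G$ decays rapidly. So
\begin{equation}\label{eq:dual}
T_{b,q}-T^0_{b,q}=\sum_K\ \sum_{K\le|k|<2K}\int g_k(t)\,e\big(-\beta X_q\phi_k(t)\big)\,dt+O(M^{-10}),
\end{equation}
where
\[
g_k(t)=\frac qM\,\widehat G\Big(\frac{qz}M,\frac kM\Big),\qquad z=(t,t+\mu,t+1),\qquad X_q=Kq^\lambda .
\]
Each derivative of $g_k$ is $O(1)$, and $X\lesssim X_q\lesssim X$.

\subsection{The derivatives of the phase}
It is convenient to replace $k$ by the vector $j\in\R^3$ with coordinates
\[
j_i=k_iz_i^{\lambda-1}/K .
\]
Write $j[f]=\sum_ij_if(z_i)$. For $\phi=\phi_k$ we then have
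\begin{equation}\label{eq:forms}
\begin{gathered}
\phi=j[z],\qquad\phi'=\lambda\,j[1],\qquad\phi''=\lambda(\lambda-1)\,j[z^{-1}],\\
\phi'''=\lambda(\lambda-1)(\lambda-2)\,j[z^{-2}],\qquad\partial_\lambda\phi=j[z\log z],\qquad\partial_\mu\phi=\lambda j_2 .
\end{gathered}
\end{equation}
We also need the divided differences
\[
p_s(z)=\frac1{z(z+s)},\qquad h_s(z)=\frac{(z+s)\log(z+s)-z\log z}s ,
\]
with $h_0(z)=1+\log z$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:det}
Let $t\in J$, $\mu\in I$, $\lambda\in\Lambda$ and $0\le s\le M^{2\delta}$. Let $(f,g)$ be one of the pairs
\[
(z,\,z\log z),\qquad(z,\,z^{-1}),\qquad(z^{-1},\,p_s),\qquad(z^{-1},\,h_s).
\]
Then $|k|/K\lesssim|j[1]|+|j[f]|+|j[g]|$ for all $k\in\R^3$. Moreover, the number of $k\in\Z^3$ for which $j[1]$, $j[f]$, $j[g]$ lie in given intervals of lengths $\ell_1,\ell_2,\ell_3$ is $\lesssim\prod_i(1+K\ell_i)$.
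\end{lem}

The third pair with $s=0$ shows that, for $K\le|k|<2K$,
\begin{equation}\label{eq:third}
|\phi_k'|+|\phi_k''|+|\phi_k'''|\gtrsim1\qquad\text{on }J .
\end{equation}
In particular $|\phi_k'''|\gtrsim1$ at a special point of the lowest level. So every special point is a simple zero of $\phi_k'$ or of $\phi_k''$.

We shall use a uniform finiteness property. The real exponential field is o-minimal \cite{Wilkie}. By cell decomposition and definable choice \cite[Chapters 3, 6, 7]{vdD}, this has the following consequence.

\smallskip
\noindent{\bf (F)} {\it Let $\Gamma\subset\R\times\R^d$ be defined by a fixed first-order formula in $+,\cdot,<,\exp$ with real parameters. Then the projection of $\Gamma$ to $\R$ is a union of $O(1)$ points and open intervals, and over each of these intervals $\Gamma$ contains the graph of a $C^1$ map. The bound depends only on the formula, and not on the parameters.}
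\smallskip

We always regard $k$, $k'$ and all thresholds as real parameters. As a first application, the special points of $\phi_k$ of a given level are isolated, so there are $O(1)$ of them.

\subsection{Localizing the integrals}

\begin{lem}\label{lem:local}
The constant $C_1$ can be chosen so that the following holds. For each $k$ in \eqref{eq:dual} there is a function $0\le\psi_k\le1$, independent of $\beta$, such that
\[
\int g_k(1-\psi_k)\,e(-\beta X_q\phi_k)\,dt\ll M^{-20}\qquad(\beta\in B).
\]
For every $t$ in the support of $g_k\psi_k$ there is a special point $t_0$, of some level $a$, with
\begin{equation}\label{eq:near}
|t-t_0|\lesssim(aX)^{-1/2},\qquad|\phi_k(t)-\phi_k(t_0)|\lesssim1/X .
\end{equation}
\end{lem}

\begin{proof}
Write $\phi=\phi_k$. There is $Z=M^{O(\delta)}\ge1$ such that $\phi^{(i)}\ll_iZ$ on $J$ for all $i$. Choose $W=M^{O(\delta)}$ with $W\ge M^\delta Z\max(1,X/X_q)$. Define
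\[
\omega=\big(\phi''^{\,2}+X^{-2/3}\big)^{1/2},\qquad\eta=Z^{-1}(X\omega)^{-1/2},\qquad
\psi_k=\chi\Big(\frac{X\phi'^{\,2}}{W^2\omega}\Big),
\]
where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[4,\infty)$.

We have $\eta\le1$ and $\omega/\eta\ge Z$. Hence $\phi^{(2+i)}\ll_i\omega\eta^{-i}$ for $i\ge0$, and so $(1/\omega)^{(i)}\ll_i\omega^{-1}\eta^{-i}$. On the support of $1-\psi_k$ we have $|\phi'|\ge W(\omega/X)^{1/2}\ge\omega\eta$. On that set it follows that
\[
\phi^{(1+i)}\ll_i|\phi'|\eta^{-i},\qquad(1/\phi')^{(i)}\ll_i|\phi'|^{-1}\eta^{-i},\qquad\psi_k^{(i)}\ll_i\eta^{-i}.
\]
After $A$ integrations by parts, the integrand is therefore
\[
\ll_A(X_q|\phi'|\eta)^{-A}\le M^{-A\delta}.
\]
This proves the first assertion.

Now let $t$ lie in the support of $g_k\psi_k$, and put $\gamma=|\phi''(t)|$. Suppose first that $\gamma\ge W^2X^{-1/3}$. Then $|\phi'(t)|\le3W(\gamma/X)^{1/2}$. Within distance $r=6W(\gamma X)^{-1/2}$ of $t$, the function $\phi''$ changes by $O(Zr)=o(\gamma)$. So $\phi'$ has a zero $t_0$ within this distance, and $t_0$ is a special point of a level $a\asymp\gamma$. Also $|\phi(t)-\phi(t_0)|\le r|\phi'(t)|\ll W^2/X$.

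Suppose instead that $\gamma<W^2X^{-1/3}$. Then $\phi'(t)\ll W^2X^{-2/3}$, so $|\phi'''(t)|\gtrsim1$ by \eqref{eq:third}. Since $\phi^{(4)}\ll Z$, the function $\phi''$ has a zero $t_0$ with $|t-t_0|\lesssim X^{-1/3}$. Taylor's formula gives $\phi'(t_0)\lesssim X^{-2/3}$ and $\phi(t)-\phi(t_0)\lesssim1/X$. If $C_1$ is large enough, then $t_0$ is a special point of level $X^{-1/3}$, and \eqref{eq:near} holds.
\end{proof}

\subsection{The second moment in $\beta$}
Assign each $t$ in the support of $g_k\psi_k$ to the least special point satisfying \eqref{eq:near}. Let $\Omega(k,t_0)$ be the set assigned to $t_0$. For $\beta\in B$, formula \eqref{eq:dual} becomes
\[
T_{b,q}-T^0_{b,q}=\sum_{K,a}S_{K,a}(\beta)+O(M^{-10}),
\]
where
\[
S_{K,a}(\beta)=\sum_{K\le|k|<2K}\ \sum_{t_0\text{ of level }a}\ \int_{\Omega(k,t_0)}g_k\psi_k\,e(-\beta X_q\phi_k)\,dt .
\]
The last formula defines $S_{K,a}(\beta)$ for all real $\beta$.

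Choose a Schwartz function $w\ge\mathbf 1_B$ whose Fourier transform is supported in $[-1,1]$, and expand $\int w|S_{K,a}|^2\,d\beta$. By \eqref{eq:near}, the term indexed by $(k,t_0)$ and $(k',t_0')$ vanishes unless $\phi_k(t_0)-\phi_{k'}(t_0')\lesssim1/X$. If $C_2$ is large enough, this means that $(t_0,t_0')$ is a collision. By \eqref{eq:near} again, each remaining term is $\lesssim1/(aX)$. Each pair $(k,k')$ gives $O(1)$ terms, so
\[
\int_B|S_{K,a}|^2\,d\beta\lesssim\frac{\cD_{K,a}(\lambda,b/q)}{aX}.
\]
Proposition~\ref{prop:second} follows by Cauchy--Schwarz over the $O(\log^2M)$ pairs $(K,a)$. \qed

\section{Counting collisions}

Fix $K$ and $a$. We regard $\Delta=\phi_k(t)-\phi_{k'}(t')$ as a function of $(t,t',\lambda,\mu)$, and write $\Delta_\lambda$, $\Delta_\mu$ for its partial derivatives. If one of them is large, then the collision occurs only for a small set of parameters. If it is small, then $(k,k')$ satisfies an additional linear inequality. Separating large and small derivatives in this way is a standard device in metric Diophantine approximation, see \cite{Sprindzuk}.

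\subsection{Large derivatives}

\begin{lem}\label{lem:large}
Fix $k$, $k'$ and one of the parameters $\lambda,\mu$, and let $\xi$ denote the other. For $c\ge1/K$, the set of $\xi$ at which there is a collision with $|\Delta_\xi|\ge c$ has Lebesgue measure $\lesssim1/(cX)$.
\end{lem}

\begin{proof}
By (F), it suffices to bound the length of an interval over which such collisions $(t(\xi),t'(\xi))$ form a $C^1$ curve. The total derivative of $\Delta$ along this curve is
\[
\Delta_\xi+\phi_k'(t)\frac{dt}{d\xi}-\phi_{k'}'(t')\frac{dt'}{d\xi}.
\]
Above the lowest level, the last two terms vanish. At the lowest level we differentiate the identity $\phi_k''(t)=0$ and use $|\phi_k'''(t)|\gtrsim1$. This gives $dt/d\xi\lesssim1$, and likewise $dt'/d\xi\lesssim1$. The last two terms are then $\lesssim X^{-2/3}$, which is $o(1/K)$.

In either case the total derivative has absolute value at least $c/2$. Since $\Delta\lesssim1/X$ along the curve, the interval has length $\lesssim1/(cX)$.
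\end{proof}

\subsection{Counting the frequencies}

\begin{lem}\label{lem:small}
The following bounds hold for the number of pairs $(k,k')$.
\begin{enumerate}
\item[(a)] Fix one of $\lambda,\mu$, and let $c\ge1/K$. There are $\lesssim\tilde acK^6$ pairs that have a collision with $|\Delta_\lambda|\le c$ for some value of the other parameter.
\item[(b)] Fix $\lambda$. There are $\lesssim\tilde a^2K^6$ pairs that have a collision for some $\mu\in I$.
\item[(c)] Fix $\lambda$ and $\mu$. There are $\lesssim\tilde a^2K^4$ pairs that have a collision with $|\Delta_\mu|\le1/K$.
\item[(d)] Fix $\lambda$ and $\mu$. There are $\lesssim\tilde aK^3$ pairs that have a collision with $|\Delta_\mu|\le1/K$ and $|\Delta_\lambda|\le1/K$.
\end{enumerate}
\end{lem}

\begin{proof}
In each of $J$, $I$ and $\Lambda$, take a grid of step $1/K$ starting at the left endpoint. Each grid has $\lesssim K$ points. Round $t$, $t'$ and the free parameter, if there is one, down to the grid. This changes each expression in \eqref{eq:forms} by $\lesssim1/K$.

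At the grid point, form $z,j$ from $(k,t)$ and $z',j'$ from $(k',t')$, and write $j'[f]=\sum_ij_i'f(z_i')$. The definition of a collision gives
\begin{equation}\label{eq:grid}
j[1],\quad j'[1],\quad j[z]-j'[z]\ \lesssim\frac1K,\qquad\qquad j[z^{-1}],\quad j'[z^{-1}]\ \lesssim\tilde a .
\end{equation}

\smallskip
{\it Parts} (a) {\it and} (b). There are $\lesssim K^3$ grid points. At each of them, Lemma~\ref{lem:det} with the pair $(z,z^{-1})$ and the trivial bound $j[z]\lesssim1$ leaves $\lesssim\tilde aK^2$ choices of $k$.

Once $k$ is chosen, $j'[1]$ and $j'[z]$ lie in intervals of length $\lesssim1/K$. In part (a), $j'[z\log z]$ lies in an interval of length $\lesssim c$, so there are $\lesssim cK$ choices of $k'$. In part (b), we use $j'[z^{-1}]\lesssim\tilde a$ instead, and get $\lesssim\tilde aK$ choices. Multiplying these counts proves both parts.

\smallskip
{\it Parts} (c) {\it and} (d). By symmetry we may assume $t'\ge t$. After rounding, $t'=t+s$ with $s=l/K$, where $l$ is an integer and $0\le l\lesssim K$. The bound on $\Delta_\mu$ gives $j_2-j_2'\lesssim1/K$. Since
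\[
j[z]=t\,j[1]+\mu j_2+j_3,
\]
and similarly for $j'$, we deduce from \eqref{eq:grid} that $j_3-j_3'\lesssim1/K$, and then that $j_1-j_1'\lesssim1/K$. Thus
\begin{equation}\label{eq:jj}
|j-j'|\lesssim1/K .
\end{equation}
So each choice of $(t,l,k)$ leaves $\lesssim1$ choices of $k'$.

By \eqref{eq:jj}, the difference $j[z^{-1}]-j'[z^{-1}]$ equals $s\,j[p_s]$ up to an error $\lesssim1/K$. Hence
\[
j[p_s]\lesssim\frac{\tilde aK}{l+1},
\]
where the case $l=0$ is the trivial bound. Lemma~\ref{lem:det} with the pair $(z^{-1},p_s)$ now leaves $\lesssim\tilde aK\cdot\tilde aK^2/(l+1)$ choices of $k$. Summing over $l$ and $t$ gives (c).

In the same way, $\Delta_\lambda$ equals $-s\,j[h_s]$ up to an error $\lesssim1/K$. In part (d) we therefore have
\[
j[h_s]\lesssim\frac1{l+1}.
\]
Lemma~\ref{lem:det} with the pair $(z^{-1},h_s)$ leaves $\lesssim\tilde aK\cdot K/(l+1)$ choices of $k$. Summing over $l$ and $t$ gives (d).
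\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}
Distinct fractions $b/q$ are $\gg M^{-2}$ apart, and each comes from at most $M^\delta$ regular pairs. So if $E\subset I$ is a union of $O(1)$ points and intervals, then
\begin{equation}\label{eq:farey}
\frac1{M^2}\#\{(b,q)\text{ regular}:\ b/q\in E\}\lesssim|E|+\frac{\mathbf 1\{E\ne\emptyset\}}{M^2}.
\end{equation}
We also recall that $K\lesssim M$ and $X\ge K^3$.

\smallskip
{\it Case} (i). First consider collisions with $c\le|\Delta_\lambda|<2c$, where $c$ is dyadic and $1/K\le c\lesssim1$. Fix $\mu$. By Lemma~\ref{lem:small}(a), there are $\lesssim\tilde acK^6$ pairs that have such a collision for some $\lambda$. By Lemma~\ref{lem:large}, each pair does so for a set of $\lambda$ of measure $\lesssim1/(cX)$. After summing over $c$ and averaging over $(b,q)$, these collisions contribute
\[
\lesssim\tilde aK^6/X\le\tilde aK^3 .
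\]

For the remaining collisions, fix $\lambda$. Let $E_{k,k'}$ be the set of $\mu\in I$ at which $k$ and $k'$ have a collision with $|\Delta_\lambda|\le1/K$. By (F), we may apply \eqref{eq:farey} to this set. By Lemma~\ref{lem:small}(a), it is non-empty for $\lesssim\tilde aK^5$ pairs.

The part of $E_{k,k'}$ coming from collisions with $|\Delta_\mu|\ge1/K$ has measure $\lesssim K/X$, by Lemma~\ref{lem:large}. The measures of the other parts add up to $\lesssim\tilde aK^3$, as we see by integrating Lemma~\ref{lem:small}(d) over $\mu$. The sum of \eqref{eq:farey} over $(k,k')$ is therefore
\[
\lesssim\frac{\tilde aK^6}X+\tilde aK^3+\frac{\tilde aK^5}{M^2}\lesssim\tilde aK^3 .
\]
Integrating over $\lambda$ completes this case.

\smallskip
{\it Case} (ii). Let $E_{k,k'}$ be the set of all $\mu\in I$ at which $k$ and $k'$ have a collision. We repeat the last argument, with parts (b) and (c) of Lemma~\ref{lem:small} in place of (a) and (d). The sum of \eqref{eq:farey} over $(k,k')$ is now
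\[
\lesssim\frac{\tilde a^2K^7}X+\tilde a^2K^4+\frac{\tilde a^2K^6}{M^2}\lesssim\tilde a^2K^4 .
\]
This proves Proposition~\ref{prop:count}, and with it Theorem~\ref{thm:L1}. \qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gaps}}\label{sec:end}

\subsection{Almost sure convergence}
Define a positive measure $\sigma_M$ on $(0,\infty)^3\times\R^3$ by
\[
\sigma_M(G)=\int_0^1\sum_{\substack{m\in\Z^3\\ \text{distinct entries}}}\ \sum_{n\in\Z^3}G\Big(\frac{m+x}M,\ M\big(n-\beta(m+x)^\lambda\big)\Big)\,dx .
\]
Here $x$ is added to each coordinate of $m$, and only terms in which all coordinates of $m+x$ are positive occur. The terms with $m_1<m_2<m_3$ add up to $R_G(M)$, as one sees by putting $y=m_1+x$. The other five orderings give the same expression with the variables of $G$ permuted. So Theorem~\ref{thm:L1} shows that $\sigma_M(G)-\int G$ has norm $O(M^{-\delta/2})$ in $L^1(B\times\Lambda)$.

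These norms are summable along $M_\ell=\ell^{4/\delta}$. Apply this to a countable family of functions $G$ that determines vague convergence. We find that, for almost all $(\beta,\lambda)\in B\times\Lambda$, the measures $\sigma_{M_\ell}$ converge vaguely to Lebesgue measure.

For $M_\ell\le M<M_{\ell+1}$, the measure $\sigma_M$ is the image of $\sigma_{M_\ell}$ under
\[
(u,v)\longmapsto(uM_\ell/M,\ vM/M_\ell).
\]
These maps tend to the identity. Hence $\sigma_M$ converges vaguely to Lebesgue measure as $M\to\infty$ through all real values.

Countably many sets $B\times\Lambda$ cover the parameters in each part of Theorem~\ref{thm:main}. It remains to show that this convergence, for fixed $(\alpha,\theta)$, implies \eqref{eq:def} with $k=3$.

\subsection{Returning to the sequence}
Take $M=N^\theta$. If $u=(m+x)/M$ and $v=M(n-\beta(m+x)^\lambda)$, then
\[
\Big(\frac nN,\ N(\alpha n^\theta-m-x)\Big)=\Big(\beta u^\lambda,\ \frac v{\beta\lambda u^{\lambda-1}}\Big)+o(1).
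\]
The map on the right is an area-preserving diffeomorphism of $(0,\infty)\times\R$. The convergence is locally uniform, and the same is true for the inverse maps. On a compact set, and for large $N$, we have $m_i=m_l$ if and only if $n_i=n_l$. Consequently
\[
\int_0^1\sum_{n\text{ distinct}}\ \sum_{m\in\Z^3}H\Big(\frac nN,\ N(\alpha n^\theta-m-x)\Big)\,dx\longrightarrow\int H
\]
for every $H\in C_c((0,\infty)^3\times\R^3)$.

Take $H(r,s)=h(r)\chi(s_1)f(s_2-s_1,s_3-s_1)$ with $\int\chi=1$, and integrate out $m_1+x$. For $h\in C_c((0,\infty)^3)$ and $f\in C_c(\R^2)$ we obtain
\begin{multline}\label{eq:bulk}
\frac1N\sum_{n\text{ distinct}}h\Big(\frac nN\Big)\sum_{l_2,l_3\in\Z}f\big(N(x_{n_2}-x_{n_1}-l_2),\,N(x_{n_3}-x_{n_1}-l_3)\big)\\
\longrightarrow\int h\int f .
\end{multline}
By approximation from above and below, \eqref{eq:bulk} also holds when $h$ and $f$ are the indicator functions of $(\epsilon,1]^3$ and $I_2\times I_3$.

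\subsection{Small indices}
Fix $S>0$ with $I_2,I_3\subset[-S,S]$. For $L<n\le2L$, let $w_n$ count the $n'\ne n$ in $(L,2L]$ with $\|x_n-x_{n'}\|\le4S/L$. By \eqref{eq:bulk}, $\sum w_n(w_n-1)\ll L$. Hence
\[
\sum_{L<n\le2L}(1+w_n)^2\ll L\qquad\text{for all }L\ge1/2 .
\]
For a set $A$ of indices, put
\[
F_A(x)=\#\{n\in A:\ \|x_n-x\|\le2S/N\}.
\]
The previous bound gives $\int_0^1F_{(L,2L]}^3\,dx\ll L/N$ for $L\le N$. By Minkowski's inequality over dyadic ranges, $\|F_{[1,\epsilon N]}\|_3\ll\epsilon^{1/3}$ for $0<\epsilon\le1$.

If a triple is counted in \eqref{eq:def}, then its three points lie within $2S/N$ of every $x$ with $\|x-x_{n_1}\|\le S/N$. By H\"older's inequality, the number of such triples with an index at most $\epsilon N$ is therefore
\[
\ll N\int_0^1F_{[1,\epsilon N]}\,F_{[1,N]}^2\,dx\ll\epsilon^{1/3}N .
\]
Letting $N\to\infty$ and then $\epsilon\to0$ proves Theorem~\ref{thm:main}. \qed

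\subsection{Small gaps}
For each $\theta$, the points $x_n$ are distinct modulo one for all but countably many $\alpha$. Let $r_n$ be the number of $n'\le N$ with $x_{n'}-x_n\in(0,s/N]+\Z$. Then $NP_N(s)$ is the number of $n\le N$ with $r_n\ge1$, and
\[
r_n-\binom{r_n}2\le\mathbf 1\{r_n\ge1\}\le r_n .
\]
For each $\theta\in(0,1)$ and almost all $\alpha$, the pair correlation is Poissonian \cite[Theorem 1.1]{RT}, so $N^{-1}\sum r_n\to s$. By Theorem~\ref{thm:main}, $N^{-1}\sum\binom{r_n}2\to s^2/2$. This proves Corollary~\ref{cor:gaps}. \qed

\appendix
\section{Proof of Lemma~\ref{lem:det}}\label{app}

Put $\rho=g'/f'$. The determinant of the matrix with rows $(1,f(z_i),g(z_i))$ equals
\[
\int_{z_1}^{z_2}\int_{z_2}^{z_3}f'(x)f'(y)\big(\rho(y)-\rho(x)\big)\,dy\,dx .
\]
For the four pairs in the lemma, $\rho'(z)$ is respectively
\[
\frac1z,\qquad\frac2{z^3},\qquad-\frac{2z}{(z+s)^3},\qquad-\int_0^1\frac{z^2+2zws}{(z+ws)^2}\,dw .
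\]
For the last of these we used $h_s'(z)=\int_0^1(z+ws)^{-1}\,dw$.

On $[z_1,z_3]$, both $f'$ and $\rho'$ have constant sign and absolute value $\gtrsim1$. Also $z_2-z_1$ and $z_3-z_2$ are at least $M^{-2\delta}$. So the determinant has absolute value $\gtrsim1$. The entries of the matrix are $\lesssim1$, and hence so are the entries of its inverse. Since $|k|/K\ll|j|$, the first assertion follows.

In particular, the map $k\mapsto(j[1],j[f],j[g])$ sends distinct integer vectors to points at distance $\gtrsim1/K$ from each other. A box with sides $\ell_1,\ell_2,\ell_3$ contains $\lesssim\prod_i(1+K\ell_i)$ such points. This is the second assertion. \qed

\end{document}
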